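\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\ub}{\bar{\mathfrak{u}}}
\newcommand{\vb}{\bar{\mathfrak{v}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Orb}{\mathit{Orb}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Complete BGG resolutions]{Complete BGG resolutions in singular infinitesimal character for all flag manifolds}
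\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which singular orbits on an arbitrary complex flag manifold carry a BGG resolution containing each of their bundles exactly once. A block does so precisely when the product of the heights of the singular roots is constant on it. The terms of the resolution are given by a closed formula, and it is exact both as a complex of sheaves and on the big cell.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite-dimensional simple module over a complex semisimple Lie algebra can be resolved by sums of Verma modules \cite{BGG}, or of generalized Verma modules \cite{L}. On a flag manifold $G/P$ this resolution becomes a locally exact complex of invariant differential operators \cite{CSS}. It is complete: every irreducible homogeneous bundle with the given regular infinitesimal character appears in it exactly once.

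Pand\v zi\'c and Sou\v cek \cite{PS} used the Penrose transform to construct complete resolutions in every singular integral infinitesimal character on the Grassmannians of type A. They proved exactness on the big cell, and announced exactness at the level of sheaves without proof. The purpose of this paper is to settle the existence problem for every $G$, every $P$ and every integral infinitesimal character, with exactness in both senses.

There is earlier work on both sides of the duality between operators and modules. The Penrose transform has produced further families on the Lagrangian Grassmannian \cite{M} and on the isotropic $2$-Grassmannian \cite{HM}. For $1$-graded parabolic subalgebras, the algebraic resolutions are known from the Enright--Shelton equivalences \cite{ES,EH,BH}. Boe and Hunziker \cite{BH} note that for other parabolic subalgebras the singular posets need not even be graded. For the Borel subalgebra, Mazorchuk and Mr\dj en \cite{MM} test singular BGG complexes for exactness by means of Kazhdan--Lusztig polynomials. The criterion below concerns complete resolutions only, but it applies to all parabolic subalgebras and can be read off directly from the roots.

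To state it, let $G$ be a connected and simply connected complex semisimple group, with Lie algebra $\frg$, roots $\Phi\supset\Phi^+$ and Weyl group $W$. Let $P$ be a standard parabolic subgroup, with Lie algebra $\frp=\frl\oplus\fru$, and let $\ub$ be the opposite nilradical. The grading element $E$ takes the value $0$ on the simple roots of $\frl$ and $1$ on the other simple roots. We call $\alpha(E)$ the \emph{height} of the root $\alpha$.

Fix a dominant integral weight $\mu$, possibly singular. Let $\Orb$ be the set of those $\nu\in W\mu$ which are dominant and regular for $\frl$; we assume that it is not empty. For $\nu\in\Orb$, let $F(\nu)$ be the irreducible $P$-module with highest weight $\nu-\rho$, and let $\cO_\frp(\nu)$ be the sheaf of holomorphic sections of $G\times_PF(\nu)^*$. Every irreducible homogeneous bundle arises in this way for some $\mu$. Let $M(\nu)=U(\frg)\otimes_{U(\frp)}F(\nu)$, with simple quotient $L(\nu)$. The \emph{blocks} of $\Orb$ are the classes of the equivalence relation generated by the pairs $(\nu,\xi)$ such that $L(\nu)$ is a composition factor of $M(\xi)$.

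\begin{df}
\label{complete}
A \emph{complete BGG resolution} on a set $\cB\subset\Orb$ is a complex $\cC^0\to\cC^1\to\cdots$ of invariant differential operators on $G/P$ such that
\begin{enumerate}
\item the $\cC^s$ are direct sums of the sheaves $\cO_\frp(\nu)$, $\nu\in\cB$, and each of these occurs exactly once in the complex;
\item the complex of sheaves is exact in positive degrees;
\item the polynomial solutions of the first operator on the big cell form an irreducible $\frg$-module.
\end{enumerate}
\end{df}

Let $\Phi_\nu$ be the set of roots orthogonal to $\nu$, and let $\Phi_\nu^+=\Phi_\nu\cap\Phi^+$. We define two functions on $\Orb$, with the convention $\sgn0=0$:
\[
h(\nu)=\prod_{\alpha\in\Phi_\nu^+}\alpha(E),\qquad
d(\nu)=\sum_{\substack{\beta\in\Phi^+\\(\nu,\beta)<0}}\ \sgn\prod_{\alpha\in\Phi_\nu^+}(s_\beta\alpha)(E).
\]
Since $\nu$ is regular for $\frl$, the integer $h(\nu)$ is positive. Our main result is the following.

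\begin{thm}
\label{main}
A block $\cB\subset\Orb$ carries a complete BGG resolution if and only if $h$ is constant on $\cB$.

In this case the resolution is unique up to rescaling its summands, and
\[
\cC^s=\bigoplus_{\nu\in\cB,\ d(\nu)=s}\cO_\frp(\nu).
\]
The function $d$ has exactly one zero $\nu_0$ in $\cB$, and the module of polynomial solutions has lowest weight $-\nu_0+\rho$. The complex of holomorphic sections over the big cell is also exact in positive degrees.

The whole of $\Orb$ carries a complete BGG resolution if and only if $h$ is constant on $\Orb$ and $d$ has exactly one zero there.
\end{thm}

If $\mu$ is regular, then $h=1$ because the product is empty, and $d$ is the usual length. If $\frp$ is $1$-graded, then $h=1$ because all its factors are $1$. The two classical families thus satisfy the same condition.

In type A the answer can be made more explicit. Let $G=SL(n,\bC)$, and let $P$ have diagonal blocks of sizes $n_1,\dots,n_m$, so that the coordinates of $\nu\in\Orb$ fall into $m$ groups. For each value $a$ among the coordinates of $\mu$, let $k_a$ be its multiplicity, and let $I_a=I_a(\nu)\subset\{1,\dots,m\}$ be the set of groups in which it occurs.

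\begin{thm}
\label{typeA}
For any flag manifold of $SL(n,\bC)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Orb$ carries a complete BGG resolution.
\item[(b)] For one, or equivalently for every, $\nu\in\Orb$, any two of the sets $I_a,I_b$ are either nested or satisfy $|I_a\setminus I_b|=|I_b\setminus I_a|=1$.
\item[(c)] The weight $(n_1,\dots,n_m)$ has multiplicity one in the irreducible $GL(m,\bC)$-module whose Young diagram has columns of lengths $k_a$.
\end{enumerate}
If they hold, then $d(\nu)$ is the number of pairs $a<b$ such that $k_a=k_b$ and $\sum_{i\in I_a}i<\sum_{i\in I_b}i$.
\end{thm}

For $m=2$ condition (b) always holds, and $d$ counts the inversions among the non-repeated coordinates. This gives the resolutions of \cite{PS}, together with the sheaf exactness announced there (Remark \ref{PSrem}). The operators in Theorem \ref{main} are characterized up to scalars, but we do not give formulas for them. The non-existence statements use the irreducibility required in Definition \ref{complete}.

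The proof replaces the Penrose transform by parabolic--singular Koszul duality \cite{BGS,Ba}. This duality was applied to the Enright--Shelton equivalence in \cite{RH}, and to singular BGG complexes in \cite{MM}. Our starting point is that, up to a constant, $h(\nu)$ is the rank of the generalized Verma module which is Koszul dual to $M(\nu)$.

Section \ref{sec:orbits} contains examples and deduces Theorem \ref{typeA} from Theorem \ref{main}. In Section \ref{sec:construction} we construct the resolution algebraically and compute its degrees. In Section \ref{sec:necessity} we show that the condition on $h$ is necessary. Section \ref{sec:exactness} passes from modules to holomorphic sections and completes the proof of Theorem \ref{main}.

\section{Singular orbits and their heights}
\label{sec:orbits}

In this section we take Theorem \ref{main} for granted and see what it says in particular cases. Nothing here is used in its proof. We begin with two small orbits, separating the groups of coordinates by bars.

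\begin{ex}
On the full flag manifold of $SL(3,\bC)$, the orbit of $\mu=(110)$ consists of $(1|1|0)$, $(1|0|1)$ and $(0|1|1)$. The values of $h$ are $1,2,1$, so there is no complete resolution. Indeed, the three Verma modules form a chain of submodules with simple quotients, so the minimal resolutions have at most two terms.
\end{ex}

\begin{ex}
Let $n_1=n_2=n_3=2$ and $\mu=(221100)$. For each $\nu\in\Orb$ the sets $I_a$ are $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ in some order, so $h=2$. The resolution is
\[
(21|20|10)\longrightarrow
\begin{matrix}(21|10|20)\\\oplus\\(20|21|10)\end{matrix}
\longrightarrow
\begin{matrix}(20|10|21)\\\oplus\\(10|21|20)\end{matrix}
\longrightarrow(10|20|21).
\]
Here all coordinates are repeated. In contrast with the Grassmannian case, the shape cannot be found by deleting the repeated coordinates.
\end{ex}

\begin{proof}[Proof of Theorem \ref{typeA}]
An element of $\Orb$ is the same as a family of sets $I_a$ of sizes $k_a$ such that each $i$ lies in exactly $n_i$ of them. A positive root joining the groups $i<j$ has height $j-i$. Hence
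\[
h(\nu)=\prod_aV(I_a),\qquad V(I)=\prod_{i,j\in I,\ i<j}(j-i).
\]
Let (d) be the condition that the multiset $\{I_a(\nu)\}$ does not depend on $\nu$. It implies that $h$ is constant.

Suppose that (b) fails for some $\nu$, say $p=|I_a\setminus I_b|\geq2$ and $|I_b\setminus I_a|\geq1$. Each splitting $A\sqcup B$ of the symmetric difference of $I_a$ and $I_b$, with $|A|=p$, gives an element of $\Orb$, in which these sets are replaced by $(I_a\cap I_b)\cup A$ and $(I_a\cap I_b)\cup B$. On these elements $h$ is a fixed multiple of $V(A)V(B)$. Let $A$ consist of the $p$ smallest elements, and then exchange $\max A$ with $\min B$. This increases $V(A)$ and does not decrease $V(B)$, so $h$ is not constant.

Suppose that (b) holds for one $\nu$. By Ryser's theorem \cite{R}, any two of our families are connected by moves which exchange an element of some $I_a\setminus I_b$ with an element of $I_b\setminus I_a$. Under (b), such a move just swaps $I_a$ and $I_b$, so (d) holds. Thus both forms of (b), condition (d) and the constancy of $h$ are equivalent.

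The module in (c) is spanned by the products $\prod_ap_{I_a}$ with $|I_a|=k_a$, where $p_I$ is the minor of a generic $m\times m$ matrix on the rows $I$ and the first $|I|$ columns. The products of weight $(n_1,\dots,n_m)$ are indexed by $\Orb$. Since the $p_I$ are pairwise non-proportional irreducible polynomials, (c) is equivalent to (d).

It remains to compute $d$ under these conditions. A root $\beta$ in the sum joins a value $a$ in a group $i$ to a value $b>a$ in a group $j>i$. Its term is zero if $j\in I_a$ or $i\in I_b$. Otherwise (b) gives $I_a=C\cup\{i\}$ and $I_b=C\cup\{j\}$. Each element of $C$ between $i$ and $j$ then produces two negative factors, so the term is $1$. This is the stated formula. By (d), the elements of $\Orb$ are the rearrangements of a fixed multiset among the values of equal multiplicity, and $d$ is the number of inversions. Distinct sets of equal size in this multiset have distinct sums, so $d$ has exactly one zero. Theorem \ref{main} now applies.
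\end{proof}

There is a simple sufficient condition which is valid in all types.

\begin{prop}
\label{depth}
Let $k$ be the largest height of a root. If every irreducible component of $\Phi_\mu$ has Coxeter number $k+1$, then every block of $\Orb$ carries a complete BGG resolution.
\end{prop}

\begin{proof}
The simple roots of $\Phi_\nu^+$ have height at least $1$. The highest root of a component is a sum of $k$ of its simple roots and involves all of them. So these all have height $1$, and $h(\nu)$ depends only on the type of $\Phi_\mu$.
\end{proof}

\begin{ex}
Let $G=E_8$, let $\frl$ be of type $D_7$, and let $\Phi_\mu$ be of type $A_2$. There are $64$ roots of height $1$ and $14$ of height $k=2$, so Proposition \ref{depth} applies. The $1120$ subsystems of type $A_2$ are conjugate, and $14\cdot16$ of them contain no root of $\frl$. Hence
\[
|\Orb|=\frac{|W|}{6}\cdot\frac{224}{1120}\cdot\frac1{|W(D_7)|}=72.
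\]
The roots orthogonal to $\Phi_\nu$ form a system $E_6$, which meets the roots of $\frl$ in $A_5$. Applying $W(E_6)$ to $\nu$ and then making the result $\frl$-dominant identifies $\Orb$ with the $72$ cosets in $W(A_5)\backslash W(E_6)$.

Any other root $\beta\notin\Phi_\nu$ spans a system $A_3$ with $\Phi_\nu$. On it $E$ has coordinates $(1,0,-1,c)$ with $c\in\{1,0,-1\}$. If $\beta(E)\neq0$, two of the first three coordinates of $s_\beta E$ coincide, so $\beta$ does not contribute to $d$. Thus $d$ is the length function on the cosets. We get a resolution of length $21$ which contains all $72$ bundles.
\end{ex}

\section{Construction of the differentials}
\label{sec:construction}

Invariant differential operators $\cO_\frp(\nu)\to\cO_\frp(\xi)$ correspond to homomorphisms $M(\xi)\to M(\nu)$ \cite[Chapter 11]{BE}. In this section and the next we work with modules. By a \emph{resolution} of a simple module $L$ we mean a finite exact sequence
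\begin{equation}
\label{res}
\cdots\xrightarrow{D}C_1\xrightarrow{D}C_0\xrightarrow{D}L\to0,
\end{equation}
where each $C_s$ is a finite direct sum of modules $M(\nu)$, $\nu\in\Orb$. It is \emph{minimal} if $D(C_{s+1})\subset\ub C_s$ for all $s\geq0$. This is automatic if no $M(\nu)$ occurs twice.

We recall some facts about the parabolic category $\cO^\frp$, in which all Ext groups are taken; see \cite[Chapter 9]{H} and \cite[3.3]{BH}. Let $V\mapsto V^\vee$ be its duality, which fixes the simple modules. There are natural isomorphisms
\begin{equation}
\label{hom}
\begin{aligned}
\Ext^j(M(\nu),V)&\cong\Hom_\frl(F(\nu),H^j(\fru,V)),\\
\Ext^j(V,M(\nu)^\vee)&\cong\Hom_\frl(H_j(\ub,V),F(\nu)).
\end{aligned}
\end{equation}
For $V=L(\xi)$ these spaces have the same dimension, which we call $p^j(\nu,\xi)$. It vanishes if $\nu$ and $\xi$ lie in different blocks. It is also the multiplicity of $M(\nu)$ in the term $C_j$ of any minimal resolution of $L(\xi)$. Comparing eigenvalues of $E$, we get
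\begin{equation}
\label{triang}
p^0(\nu,\xi)=\delta_{\nu\xi},\qquad\text{and}\qquad \xi(E)>\nu(E)\ \text{ if } p^j(\nu,\xi)\neq0\text{ for some }j>0.
\end{equation}
The space $\Ext^j(M(\xi),M(\nu)^\vee)$ is $\bC$ if $j=0$ and $\xi=\nu$, and is zero otherwise. Hence, for $V$ with infinitesimal character $\mu$, we have in the Grothendieck group
\begin{equation}
\label{euler}
[V]=\sum_{\nu,j}(-1)^j\dim\Ext^j(V,M(\nu)^\vee)\,[M(\nu)].
\end{equation}

Put $\mathbb L=\bigoplus_{\xi\in\Orb}L(\xi)$ and
\[
A=\Ext^\bullet(\mathbb L,\mathbb L),\qquad S_\nu=\Ext^\bullet(M(\nu),\mathbb L).
\]
Yoneda composition makes $S_\nu$ an $A$-module. The simple $A$-modules $T_\xi$, $\xi\in\Orb$, are one-dimensional, and $[S_\nu:T_\xi]=\sum_jp^j(\nu,\xi)$.

Let $\lambda$ be an integral weight which corresponds under the Killing form to a positive multiple of $E$. Let $\frqq$ be the standard parabolic subalgebra whose Levi factor has roots $\Phi_\mu$, and let $\vb$ be its opposite nilradical. We use the following two known results.

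\begin{thm}[Koszul duality; \cite{BGS,Ba,ADL}, see {\cite[Section 2.5]{CM}}]
\label{koszul}
The category of finite-dimensional $A$-modules is equivalent to the part of $\cO^\frqq$ with generalized infinitesimal character $-\lambda$. If $x$ is the longest element of $W$ with $x\mu=\nu$, then $S_\nu$ corresponds to the generalized Verma module with highest weight $-x^{-1}\lambda-\rho$. Moreover, graded BGG reciprocity holds for $A$ (cf.\ \cite{CPS}):
\begin{equation}
\label{recip}
\dim\Ext^i(L(\xi),L(\eta))=\sum_{\nu}\sum_{j+j'=i}p^j(\nu,\xi)\,p^{j'}(\nu,\eta).
\end{equation}
\end{thm}

\begin{thm}[Irving {\cite[Section 4 and Addendum]{I}}]
\label{irving}
If a simple module in $\cO^\frqq$ with integral highest weight has Gelfand--Kirillov dimension $\dim\vb$, then its projective cover in $\cO^\frqq$ is self-dual.
\end{thm}

The next lemma explains where the function $h$ comes from.

\begin{lem}
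\label{rank}
There is an additive function $\rk\geq0$ on finite-dimensional $A$-modules such that
\begin{enumerate}
\item $\rk S_\nu=h(\nu)$;
\item every nonzero submodule of $S_\nu$ has positive rank;
\item if $\rk T_\xi>0$, then $T_\xi$ is the socle of $S_\nu$ for some $\nu$ in the block of $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Transport an $A$-module to $\cO^\frqq$ and take its rank over the Ore domain $U(\vb)$. Generalized Verma modules are free over $U(\vb)$, which gives (2). The element $x$ of Theorem \ref{koszul} maps $\Phi_\mu^+$ onto $-\Phi_\nu^+$. So by Weyl's dimension formula the rank of $S_\nu$ is
\[
\prod_{\gamma\in\Phi_\mu^+}\frac{(-x^{-1}\lambda,\gamma)}{(\rho,\gamma)}
=\prod_{\alpha\in\Phi_\nu^+}(\lambda,\alpha)\Big/\prod_{\gamma\in\Phi_\mu^+}(\rho,\gamma).
\]
This is a fixed positive multiple of $h(\nu)$, and we rescale to get (1).

A module of positive rank has Gelfand--Kirillov dimension $\dim\vb$. Thus in (3) the projective cover of $T_\xi$ is self-dual, and its socle is $T_\xi$. The first step of a filtration of this cover by generalized Verma modules is the required $S_\nu$.
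\end{proof}

For the rest of this section, $\cB$ is a block on which $h$ has the constant value $h_0$. Monotonicity properties of the kind in part (2) below were studied in \cite{CM}; they fail in general singular blocks.

\begin{lem}
\label{monotone}
There are $\nu_0\in\cB$ and a function $e:\cB\to\mathbb Z_{\geq0}$ such that, for $\nu,\xi\in\cB$,
\begin{enumerate}
\item $p^j(\nu,\nu_0)$ is $1$ if $j=e(\nu)$, and $0$ otherwise;
\item if $\nu\neq\xi$ and $[M(\xi):L(\nu)]\neq0$, then $e(\nu)>e(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show, by descending induction on $\xi(E)$, that $\rk T_\xi$ is $0$ or $h_0$. The elements of positive degree in $S_\xi$ form a submodule $N$ with quotient $T_\xi$. If $N=0$, then $\rk T_\xi=h_0$. Otherwise $0<\rk N\leq h_0$. By \eqref{triang} and induction, $\rk N$ is a multiple of $h_0$, so $\rk T_\xi=0$.

It follows that each $S_\nu$ has exactly one composition factor $T_{\kappa(\nu)}$ of positive rank, counted with multiplicity. By Lemma \ref{rank}(2), this factor is the socle. So $\Ext^\bullet(M(\nu),L(\kappa(\nu)))$ is a line, contained in every nonzero submodule of $S_\nu$. Let $e(\nu)$ be its degree. We claim that
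\begin{equation}
\label{claim}
p^j(\nu,\xi)\neq0\quad\Longrightarrow\quad\kappa(\xi)=\kappa(\nu)\ \text{ and }\ e(\xi)+j\leq e(\nu).
\end{equation}

Let $\eta=\kappa(\nu)$. A nonzero element of $\Ext^j(M(\nu),L(\xi))$ generates a submodule which contains the socle, so $\Ext^{e(\nu)-j}(L(\xi),L(\eta))\neq0$. Let $i$ be the least degree with $\Ext^i(L(\xi),L(\eta))\neq0$; then $i\leq e(\nu)-j$. By \eqref{recip}, there are $\nu'$ and $j'$ such that $p^{j'}(\nu',\xi)$ and $p^{i-j'}(\nu',\eta)$ are nonzero. Since $\rk T_\eta>0$, we have $\kappa(\nu')=\eta$ and $e(\nu')=i-j'$. The inequality for $i$ applies to $(\nu',j')$ as well, and gives $i\leq i-2j'$. Hence $j'=0$, $\nu'=\xi$ and $e(\xi)=i$. This proves \eqref{claim}.

By \eqref{euler} and \eqref{claim}, the difference $[L(\xi)]-[M(\xi)]$ involves only those $[M(\nu)]$ with $\kappa(\nu)=\kappa(\xi)$ and $e(\nu)>e(\xi)$. This relation between $\nu$ and $\xi$ is transitive, so the inverse matrix has the same property. We obtain (2), and we see that $\kappa$ is constant on the block. Its value $\nu_0$ satisfies (1).
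\end{proof}

We now define the differentials one degree at a time. Arguments of this type, which pass from homology to a resolution, are familiar; compare \cite[Theorem 2.8]{EH} and \cite{D}.

\begin{prop}
\label{exist}
The module $L(\nu_0)$ has a resolution with $C_s=\bigoplus_{e(\nu)=s}M(\nu)$. A resolution with these terms is unique up to rescaling the summands.
\end{prop}

\begin{proof}
We construct modules $Z_s$ in the block such that, for all $j\geq0$ and $\nu\in\cB$,
\begin{equation}
\label{syz}
\dim\Ext^j(Z_s,M(\nu)^\vee)=\delta_{e(\nu),\,s+j}.
\end{equation}
We start with $Z_0=L(\nu_0)$. Given $Z_s$, formula \eqref{euler} and Lemma \ref{monotone}(2) show that $[Z_s:L(\nu)]$ is $0$ for $e(\nu)<s$ and $1$ for $e(\nu)=s$.

Let $e(\nu)=s$. The maps to $Z_s$ from the projective cover of $L(\nu)$ form a line. By BGG reciprocity, the kernel of the map from this cover onto $M(\nu)$ is filtered by modules $M(\xi)$ with $e(\xi)<s$. These have no nonzero maps to $Z_s$. Hence $\Hom(M(\nu),Z_s)$ is a line. Choosing a nonzero element in each of these lines, we get a map $\pi:C_s\to Z_s$.

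The cokernel of $\pi$ has only composition factors $L(\nu)$ with $e(\nu)>s$. For such $\nu$ we have $\Hom(Z_s,L(\nu))\subset\Hom(Z_s,M(\nu)^\vee)=0$, so $\pi$ is onto. Put $Z_{s+1}=\ker\pi$. For every $\nu$, the injection $\Hom(Z_s,M(\nu)^\vee)\to\Hom(C_s,M(\nu)^\vee)$ is bijective, because the dimensions agree. The long exact sequence now gives
\[
\Ext^j(Z_{s+1},M(\nu)^\vee)\cong\Ext^{j+1}(Z_s,M(\nu)^\vee),\qquad j\geq0,
\]
which is \eqref{syz} for $s+1$. By \eqref{euler}, $Z_s=0$ for large $s$. The composites $C_{s+1}\to Z_{s+1}\subset C_s$ form the resolution.

Any surjection $C_s\to Z_s$ is nonzero on each summand, so it differs from $\pi$ by a rescaling of the summands. Uniqueness follows by induction on $s$.
\end{proof}

\begin{lem}
\label{degree}
We have $e=d$ on $\cB$.
\end{lem}

\begin{proof}
Let $\mu^-$ be the antidominant conjugate of $\mu$, with stabilizer $W_0$. Let $x_\nu$ be the shortest element with $x_\nu\mu^-=\nu$. Fix $\nu,\xi\in\Orb$ and write $x=x_\nu$, $w=x_\xi$. Put $Q_y(v)=v^{\ell(w)-\ell(y)}P_{y,w}(v^{-2})$, where the $P_{y,w}$ are the Kazhdan--Lusztig polynomials. By \cite[Theorem 2.2]{G} and \cite[Proposition 3.4]{S},
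\begin{equation}
\label{KL}
\sum_jp^j(\nu,\xi)v^j=\sum_{z\in W_0}(-v)^{\ell(z)}Q_{xz}(v).
\end{equation}

We recall the proof of the known formula for $Q_y'(1)$. In the Hecke algebra, $\sum_yQ_yH_y$ is fixed by the involution with $\bar v=v^{-1}$ and $\bar H_s=H_s+v-v^{-1}$. Expanding a reduced expression gives
\[
\bar H_y\equiv H_y+(v-v^{-1})\sum_{ty<y}H_{ty}\pmod{(v-1)^2},
\]
where $t$ runs over reflections. Comparing coefficients, we get $Q_y'(1)=\sum_{ty>y}Q_{ty}(1)$. The derivative of \eqref{KL} at $v=1$ is therefore
\[
\sum_{z\in W_0}(-1)^{\ell(z)}\Big(\ell(z)Q_{xz}(1)+\sum_{\beta\in\Phi^+,\ s_\beta xz>xz}Q_{s_\beta xz}(1)\Big).
\]
If $(\nu,\beta)\neq0$, then $s_\beta xz>xz$ means that $(\nu,\beta)<0$. If $(\nu,\beta)=0$, then $s_\beta xz=xtz$ for a reflection $t\in W_0$, and the condition is $tz>z$. Each $z'\in W_0$ arises as such a $tz$ exactly $\ell(z')$ times, with the sign $-(-1)^{\ell(z')}$. So these terms cancel the terms $\ell(z)Q_{xz}(1)$, and
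\begin{equation}
\label{mean}
\sum_jj\,p^j(\nu,\xi)=\sum_{\beta\in\Phi^+,\ (\nu,\beta)<0}c_\xi(s_\beta x_\nu),
\end{equation}
where $c_\xi(y)=\sum_{z\in W_0}(-1)^{\ell(z)}P_{yz,x_\xi}(1)$.

Consider the functions $f$ on $W$ such that $f(uyz)=(-1)^{\ell(z)}f(y)$ for all $z\in W_0$ and all $u$ in the Weyl group of $\frl$. Such a function vanishes at $y$ if $y\mu^-$ is singular for $\frl$, so it is determined by its values at the $x_\nu$. Each $c_\xi$ is such a function, since $sx_\xi<x_\xi$ for the simple reflections $s$ of $\frl$. So is
\[
c(y)=\sgn\prod_{\gamma\in\Phi^+_{\mu^-}}(y\gamma)(E).
\]
As $x_\nu$ maps $\Phi_{\mu^-}^+$ onto $\Phi_\nu^+$, we have $c(x_\nu)=1$. By \eqref{KL}, $c_\xi(x_\nu)=\sum_jp^j(\nu,\xi)$. This matrix is unitriangular, and its entries between different blocks vanish. By Lemma \ref{monotone}(1), $c-c_{\nu_0}$ vanishes at $x_\nu$ for $\nu\in\cB$. It is therefore a linear combination of the $c_\xi$ with $\xi\notin\cB$.

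Now let $\nu\in\cB$. The left side of \eqref{mean} is $0$ for $\xi\notin\cB$, and it is $e(\nu)$ for $\xi=\nu_0$. Hence $e(\nu)=\sum_\beta c(s_\beta x_\nu)=d(\nu)$, with $\beta$ as in \eqref{mean}.
\end{proof}

\section{Necessity of the height condition}
\label{sec:necessity}

We prove a stronger statement, in which the modules are allowed to repeat.

\begin{thm}
\label{necessary}
Let $\cB$ be any block. Suppose that $L(\nu_0)$ has a minimal resolution in which every $M(\nu)$, $\nu\in\cB$, occurs at least once. Then $\nu_0$ is the unique element of $\cB$ with the largest value on $E$, and each of these $M(\nu)$ occurs exactly $h(\nu)/h(\nu_0)$ times.
\end{thm}

The idea is to show that $T_{\nu_0}$ lies in the socle of every $S_\nu$. For this we use the two differentials on
\[
K^j_\nu(V)=\Hom_\frl\big(F(\nu),\textstyle\bigwedge^j\ub\otimes V\big),
\]
which is an exact functor of $V\in\cO^\frp$. The differential $\partial$ of $\ub$-homology lowers $j$. The Killing form identifies $\ub$ with $\fru^*$, so there is also the differential $\delta$ of $\fru$-cohomology, which raises $j$. If $V$ has infinitesimal character $\xi$, then Kostant's formula \cite[Theorem 5.7]{K} says that
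\begin{equation}
\label{laplace}
\delta\partial+\partial\delta=\tau\big((\xi,\xi)-(\nu,\nu)\big)\quad\text{on }K_\nu(V),
\end{equation}
where $\tau\neq0$ depends only on normalizations. The formula comes from an identity in $\operatorname{End}(\bigwedge\ub)\otimes U(\frg)$, so it also holds for infinite-dimensional $V$.

\begin{lem}
\label{homotopy}
Let $\nu\neq\xi$ be elements of $\Orb$. There is an operator $\sigma$ of degree $1$ on $K_\nu(M(\xi))$ with $\partial\sigma+\sigma\partial=1$ and $\delta\sigma+\sigma\delta=0$.
\end{lem}

\begin{proof}
The top eigenspace of $E$ in $\bigwedge\ub\otimes M(\xi)$ is $F(\xi)$. So $K_\nu(M(\xi))=0$ unless $(\xi-\nu,\lambda)>0$, and we assume this inequality. We deform the highest weight in the manner of Jantzen. Since $\lambda$ is a character of $\frl$, the spaces $K_{\nu+t\lambda}(M(\xi+t\lambda))$, $t\in\bC$, are all identified with
\[
\Hom_\frl\big(F(\nu),\textstyle\bigwedge\ub\otimes U(\ub)\otimes F(\xi)\big).
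\]
Here $\partial$ does not depend on $t$, while the other differential $\delta_t$ is polynomial in $t$. Since $(\xi,\xi)=(\nu,\nu)$, we have
\[
\delta_t\partial+\partial\delta_t=2\tau t\,(\xi-\nu,\lambda),\qquad\delta_t^2=0.
\]
Differentiate both identities at $t=0$, and put $\sigma=\delta_0'/(2\tau(\xi-\nu,\lambda))$.
\end{proof}

\begin{lem}
\label{ddbar}
Let $K=\bigoplus_{j\geq0}K^j$ have anticommuting differentials $\delta$ and $\partial$, of degrees $1$ and $-1$, both exact in degrees below $n$. If $a\in K^n$ is $\partial$-closed and $\delta$-exact, then it is $\partial$-exact.
\end{lem}

\begin{proof}
We show by induction on $j<n$ that if $c\in K^j$ and $\partial\delta c=0$, then $\delta c\in\delta\partial K$. This is trivial for $j<0$. In general $\partial c$ is $\delta$-closed, so $\partial c=\delta c'$ with $c'\in K^{j-2}$. Then $\partial\delta c'=0$, and induction gives $\partial c=\delta\partial b=-\partial\delta b$ for some $b\in K^{j-1}$. Hence $c+\delta b=\partial b'$ for some $b'$, and $\delta c=\delta\partial b'$. The case $j=n-1$ proves the lemma, since $\delta\partial K=\partial\delta K$.
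\end{proof}

\begin{lem}
\label{lift}
Let \eqref{res} be a minimal resolution, and let $n$ be the least degree in which $M(\nu)$ occurs. Then the map $\Ext^n(M(\nu),C_0)\to\Ext^n(M(\nu),L)$ is nonzero.
\end{lem}

\begin{proof}
Apply $K_\nu$ to \eqref{res}. The maps $D$ remain exact and commute with $\partial$ and $\delta$. Lemma \ref{homotopy}, applied to each summand, defines $\sigma$ on $K_\nu(C_s)$ for $s<n$.

Let $b_0\in K^0_\nu(C_n)$ be the inclusion of $F(\nu)$ into a summand $M(\nu)$. It is killed by $\partial$ and $\delta$. Define
\[
b_{j+1}=\sigma Db_j\in K^{j+1}_\nu(C_{n-j-1}),\qquad0\leq j<n.
\]
If $\delta b_j=0$ and $\partial Db_j=0$, then $\delta b_{j+1}=0$ and $\partial b_{j+1}=Db_j$, whence $\partial Db_{j+1}=D^2b_j=0$. By induction these identities hold at every step. In particular, $a=Db_n\in K_\nu^n(L)$ is killed by both differentials.

Suppose that $a$ is $\partial$-exact. Since $C_0\to L$ is onto, $Db_n=\partial Dc$ for some $c$. Whenever $Db_j=\partial Dc$, exactness gives $b_j=\partial c+Dc'$ for some $c'$. If $j>0$, this implies $Db_{j-1}=\partial Dc'$. Descending, we reach an equation $b_0=\partial c+Dc'$. By minimality $b_0$ then takes values in $\ub C_n$, which is false.

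So $a$ is not $\partial$-exact. On $K_\nu(L)$ the differentials anticommute by \eqref{laplace}. Both are exact in degrees below $n$, by \eqref{hom} and the choice of $n$. Lemma \ref{ddbar} shows that $a$ is not $\delta$-exact. Thus the class of $b_n$ in $\Ext^n(M(\nu),C_0)$ has nonzero image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
The number of occurrences of $M(\nu)$ is $\sum_jp^j(\nu,\nu_0)=[S_\nu:T_{\nu_0}]$. So $\nu_0\in\cB$, and by \eqref{triang} we have $\nu_0(E)>\nu(E)$ for all other $\nu\in\cB$. Hence $L(\nu_0)$ is a composition factor of no other $M(\nu)$. By BGG reciprocity, $C_0=M(\nu_0)$ is projective.

Let $\nu\in\cB$. Lemma \ref{lift} gives a nonzero class in $\Ext^n(M(\nu),L(\nu_0))\subset S_\nu$ which factors through this projective module. Its composition with any element of $A$ of positive degree is zero. So it spans a submodule of $S_\nu$ isomorphic to $T_{\nu_0}$.

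Lemma \ref{rank}(3) now shows that $\rk T_\xi=0$ for all $\xi\neq\nu_0$ in $\cB$. Therefore $h(\nu)=[S_\nu:T_{\nu_0}]\,\rk T_{\nu_0}$. Taking $\nu=\nu_0$ gives $\rk T_{\nu_0}=h(\nu_0)$.
\end{proof}

\section{Exactness of the BGG complex}
\label{sec:exactness}

Exactness of a complex of generalized Verma modules means that the dual differential equations can be solved in formal power series. We now show that the solutions can be chosen to converge.

\begin{thm}
\label{analytic}
Let $C''\to C'\to C$ be a complex of finite direct sums of modules $M(\nu)$, $\nu\in\Orb$, and let $\cC\to\cC'\to\cC''$ be the dual complex of invariant differential operators. The following are equivalent.
\begin{enumerate}
\item The complex of modules is exact.
\item The complex of sheaves is exact.
\item The complex of holomorphic sections over the big cell is exact.
\end{enumerate}
\end{thm}

If $\ub$ is abelian, the operators have constant coefficients on the big cell, and the theorem follows from the Ehrenpreis--Malgrange--Palamodov theory. In general the local statement belongs to Cartan--K\"ahler theory. We give a direct proof of both statements by the classical method of Riquier and Janet, that is, by division with estimates.

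Let $X_1,\dots,X_N$ be a basis of $\ub$ consisting of root vectors, and let the $f_i$ form bases of the spaces $F(\nu)$ generating $C$. The monomials $X^af_i=X_1^{a_1}\cdots X_N^{a_N}f_i$ form a basis of $C$. Let $C[m]$ be the eigenspace of $E$ for the eigenvalue $(\mu-\rho)(E)-m$. There are constants $k$ and $m_0$ such that
\begin{equation}
\label{weights}
|a|\leq m\leq k|a|+m_0\qquad\text{if }X^af_i\in C[m].
\end{equation}

Regard a section $\phi$ of $\cC$ near the origin as an equivariant function on $G$, on which $U(\frg)$ acts by left-invariant operators. It defines the functional $u\otimes f\mapsto\langle(u\phi)(1),f\rangle$ on $C$, which we also denote by $\phi$. Invariant operators act on these functionals as the transposes of the corresponding homomorphisms. In the global coordinates $\exp(z_1X_1)\cdots\exp(z_NX_N)$ on the big cell,
\[
\phi(X^af_i)=\partial_z^a\langle\phi,f_i\rangle(0).
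\]
So polynomial sections correspond to the functionals supported on finitely many $C[m]$. Note that $a!\leq|a|!\leq N^{|a|}a!$. Hence a functional comes from a holomorphic germ if and only if $\phi(X^af_i)=O(|a|!\,R^{|a|})$ for some $R>0$. It comes from a section over the big cell if and only if this holds for every $R>0$.

Given numbers $r_j\geq1$ and $c_i\geq1$, we define a norm on $C$ by
\[
\Big\|\sum\gamma_{a,i}X^af_i\Big\|=\sum|\gamma_{a,i}|\,|a|!\,r^ac_i,
\]
and a norm on $U(\ub)$ in the same way, omitting $c_i$. Put
\[
R(\phi)=\limsup_{m\to\infty}\big\|\phi|_{C[m]}\big\|^{1/m}.
\]
By \eqref{weights}, for any choice of the $r_j$ and $c_i$, germs are characterized by $R(\phi)<\infty$, and sections over the big cell by $R(\phi)=0$.

\begin{lem}
\label{reorder}
Suppose that $\|[X_i,X_j]\|\leq\ep r_ir_j$ for all $i,j$, where $\ep\leq\frac12$. Then
\[
\|X^aX^b-X^{a+b}\|\leq\big((1+2\ep)^{|b|}-1\big)\|X^{a+b}\|.
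\]
\end{lem}

\begin{proof}
Let $w$ be a word obtained by inserting one letter into an ordered monomial of length $p$, and let $X^c$ be the ordered monomial with the same letters. We claim that $\|w-X^c\|\leq2\ep\|X^c\|$. This is clear for $p=0$. In general, at most $p$ transpositions bring the letter to its place. Each of them produces a commutator term, which is a multiple of a word of the same kind with $p-1$ in place of $p$. By induction this term has norm at most $\ep(1+2\ep)\,p!\,r^c$. The sum of these norms is at most $2\ep(p+1)!\,r^c$, as claimed.

It follows that $\|uX_j\|\leq(1+2\ep)(p+1)r_j\|u\|$ for every $u$ of degree at most $p$. Now multiply $X^a$ by the letters of $X^b$, one at a time. If the relative error before a step is at most $\theta$, then after it the relative error is at most $2\ep+(1+2\ep)\theta$. This gives the lemma.
\end{proof}

\begin{lem}
\label{division}
Let $Z\subset C$ be a submodule. There are eigenvectors $g_1,\dots,g_q\in Z$ of $E$, a basis of $Z$ consisting of some of the products $X^ag_l$, and numbers $r_j,c_i\geq1$, such that every linear combination of the basis elements satisfies
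\[
\sum|\gamma_{a,l}|\,|a|!\leq2\,\Big\|\sum\gamma_{a,l}X^ag_l\Big\|.
\]
\end{lem}

\begin{proof}
Order the monomials $X^af_i$ lexicographically by $(|a|,a_1,\dots,a_N,i)$. If $g$ has leading term $X^bf_i$, then $X^ag$ has leading term $X^{a+b}f_i$. By Dickson's lemma, there are eigenvectors $g_1,\dots,g_q\in Z$ with leading coefficient $1$ such that the leading monomial of every nonzero element of $Z$ is that of some $X^ag_l$. Choosing one product for each such monomial gives a basis of $Z$.

Write $g_l=X^bf_i+\sum\gamma'X^{b'}f_{i'}$, with the leading term first. We can arrange that the hypothesis of Lemma \ref{reorder} holds and that, for all $l$,
\[
\sum|\gamma'|\,r^{b'}c_{i'}\leq\tfrac15r^bc_i,\qquad(1+2\ep)^{|b|}\leq\tfrac54.
\]
Indeed, first choose $1=c_1\ll c_2\ll\cdots\ll r_N\ll\cdots\ll r_1$, so that the terms with $|b'|=|b|$ are small relative to $r^bc_i$. Then multiply all the $r_j$ by one large number. This keeps those ratios, and makes the remaining ratios and $\ep$ as small as we wish.

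Since $|b'|\leq|b|$, Lemma \ref{reorder} now gives
\[
\|X^ag_l-X^{a+b}f_i\|\leq\big(\tfrac14+\tfrac54\cdot\tfrac15\big)\|X^{a+b}f_i\|=\tfrac12\|X^{a+b}f_i\|
\]
for all $a$. The leading monomials of the basis elements are distinct, and $\|X^{a+b}f_i\|\geq|a|!$. The lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Write $D$ for the maps of modules. By homogeneity, (2) is equivalent to exactness on germs at the origin.

Assume (2) or (3). A functional on $C'[m]$ which kills $D(C''[m])$ is a closed polynomial section, so it equals $\psi\circ D$ for some functional $\psi$ on $C$. Thus it kills the kernel of $D$ in $C'[m]$. This proves (1).

Assume (1), and let $\phi$ be a closed germ of $\cC'$, or a closed section over the big cell. Then $\psi(Du)=\phi(u)$ defines a functional $\psi$ on $Z=D(C')$. Apply Lemma \ref{division} to $Z$, and choose $g_l'\in C'$ with $Dg_l'=g_l$. The numbers $\psi(X^ag_l)=\phi(X^ag_l')$ are the derivatives at the origin of one holomorphic function, obtained by applying the differential operator $g'_l$ to $\phi$. Hence
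\[
|\psi(X^ag_l)|\leq B_R\,|a|!\,R^{|a|}
\]
for some $R\geq1$ in the first case, and for every $R>0$ in the second. By Lemma \ref{division}, the norm of $\psi$ on $Z\cap C[m]$ is at most $2B_R\max R^{|a|}$, where the maximum is over the basis elements $X^ag_l$ in $C[m]$. These elements satisfy \eqref{weights} with a larger $m_0$.

Use the Hahn--Banach theorem to extend $\psi$ to each $C[m]$ without increasing its norm. Then $R(\psi)<\infty$ in the first case, $R(\psi)=0$ in the second, and $\psi\circ D=\phi$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial solutions of $\cC^0\to\cC^1$ form the restricted dual of the cokernel of $C_1\to C_0$. So by Theorem \ref{analytic}, complete BGG resolutions on $\cB$ correspond to resolutions \eqref{res} of simple modules whose summands are the $M(\nu)$, $\nu\in\cB$, each taken once. By the same theorem they are exact on the big cell.

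If $h$ is constant on the block $\cB$, then Proposition \ref{exist} and Lemma \ref{degree} give such a resolution with the stated terms. By \eqref{triang}, $\nu_0$ is the only zero of $d$ in $\cB$. Conversely, any such resolution is minimal. Theorem \ref{necessary} shows that $h$ is then constant on $\cB$, and it identifies the module resolved. The terms are determined by the numbers $p^j(\nu,\nu_0)$, and uniqueness follows from Proposition \ref{exist}.

Finally, all summands of a minimal resolution of a simple module lie in one block. So $\Orb$ carries a complete resolution exactly when it is a single block and $h$ is constant. When $h$ is constant on $\Orb$, the number of blocks is the number of zeros of $d$.
\end{proof}

\begin{rem}
\label{PSrem}
The complexes of \cite{PS} are exact on the big cell, so by Theorem \ref{analytic} they are exact as complexes of sheaves. They have the same terms as the resolutions of Theorem \ref{typeA} for $m=2$. The corresponding complex of modules therefore resolves a module with the character of $L(\nu_0)$, which must be $L(\nu_0)$. By uniqueness, the two constructions agree up to rescaling the summands.
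\end{rem}

\end{document}
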